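\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\UEED}{\textsc{Undirected Eulerian Edge Deletion}}
\newcommand{\UCOED}{\textsc{Undirected Connected Odd Edge Deletion}}
\newcommand{\DEED}{\textsc{Directed Eulerian Edge Deletion}}
\newcommand{\LED}{\textsc{Linked Edge Deletion}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\problem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{.96\textwidth}
#1\hfill\textbf{Parameter:} $k$\\ \textbf{Input:} #2\\ \textbf{Question:} #3
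\end{minipage}}\par\medskip}

\title{Finding Even Subgraphs Below the $2^k$ Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How quickly can one decide whether deleting at most $k$ edges makes a graph Eulerian? Goyal et al.\ gave the first single-exponential algorithms for this problem, for its directed version, and for the variant in which all degrees must become odd. The fastest algorithms so far, due to Eiben, Koana and Wahlstr\"om, are randomized and take time $2^kn^{\OO(1)}$. We show that the base $2$ is not optimal. There is an absolute constant $\varepsilon>0$ such that all three problems can be solved in randomized time $(2-\varepsilon)^kn^{\OO(1)}$ and polynomial space. We also show that a $2^{o(k)}n^{\OO(1)}$-time algorithm for any of them would imply $\mathrm{FPT}=\mathrm{W[1]}$. The algorithm rests on a dichotomy. Either a random contraction of the co-graphic matroid shortens the solution by more than it costs, or the solution lies in an almost isolated region of degree at most four, where it can be guessed.
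\end{abstract}

\section{Introduction}

An edge deletion problem asks for a few edges whose removal puts a graph into a prescribed class. When the class is defined by parity or balance conditions on the degrees, matching and flow algorithms solve the problem in polynomial time. When the remaining graph must also be connected, the problem becomes NP-hard, and one studies how the running time depends on the number $k$ of deletions. For the three standard problems of this kind the best known dependence has been $2^k$. In this paper we lower the base, and we show that the dependence is unlikely to become subexponential.

\head{Our Problems.}
A graph is \emph{Eulerian} if it is connected and all its degrees are even. A digraph is \emph{Eulerian} if it is strongly connected and \emph{balanced}, which means that in-degree and out-degree agree at every vertex.

\problem{\UEED}{A connected graph $G$ and an integer $k$.}{Can $G$ be made Eulerian by deleting at most $k$ edges?}
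\problem{\UCOED}{A connected graph $G$ and an integer $k$.}{Can at most $k$ edges be deleted so that $G$ stays connected and all degrees become odd?}
\problem{\DEED}{A strongly connected digraph $D$ and an integer $k$.}{Can $D$ be made Eulerian by deleting at most $k$ arcs?}

\head{Previous Work.}
The parameterized study of these questions goes back to Cai and Yang~\cite{CY}. Cygan et al.~\cite{CMPPS} solved the two Eulerian problems in time $2^{\OO(k\log k)}n^{\OO(1)}$. Goyal, Misra, Panolan, Philip and Saurabh~\cite{GMPPS} treated a solution as an independent set of the co-graphic matroid. Using representative families, they solved all three problems deterministically in time $2^{(2+\omega)k}n^{\OO(1)}$, where $\omega$ is the matrix multiplication exponent. Eiben, Koana and Wahlstr\"om~\cite{EKW} applied determinantal sieving to the same matroid and obtained randomized time $2^kn^{\OO(1)}$ and polynomial space. Their method works for arbitrary $T$-joins, so it covers the odd variant too. To our knowledge this is the best bound so far. For determinantal sieving in general, and even for \textsc{Directed $k$-Path}, no base below $2$ is known~\cite{KK}.

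On the side of lower bounds, the Exponential Time Hypothesis has recently been reported false~\cite{ETH}, and several parameterized problems have since received subexponential algorithms. Koana and Kumabe~\cite{KK} and Ajaykrishnan et al.~\cite{ELSX} showed that \textsc{Directed $k$-Path} has none unless $\mathrm{FPT}=\mathrm{W[1]}$. None of our proofs depends on the refutation.

\head{Our Results and Methods.}
Our main result improves the bounds of~\cite{GMPPS} and~\cite{EKW} for all three problems, on all inputs.

\begin{theorem}\label{thm:main}
There is an absolute constant $\varepsilon>0$ such that \UEED, \UCOED{} and \DEED{} can be solved in time $(2-\varepsilon)^kn^{\OO(1)}$ and polynomial space by a randomized algorithm with one-sided error.
\end{theorem}

One would like to go on to subexponential time. Our second result rules this out under the central assumption of parameterized complexity.

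\begin{theorem}\label{thm:lower}
Let $s$ be a positive, computable, nondecreasing and unbounded function. If one of the three problems can be solved in time $2^{k/s(k)}n^{\OO(1)}$, then $\mathrm{FPT}=\mathrm{W[1]}$. A bounded-error randomized algorithm with this running time would give a bounded-error FPT algorithm for \textsc{Clique}.
\end{theorem}

We do not determine the optimal base. The value of $\varepsilon$ that our proof gives is extremely small, and we do not improve the deterministic bound. On well-connected inputs the saving is substantial: Theorem~\ref{thm:connected} gives the base $1.89$ for $6$-edge-connected graphs, and a base that tends to $1$ as the connectivity grows.

Here is an outline of the algorithm. The sieve pays a factor $2$ for every edge of the solution $S$, because every edge adds a vector to the independence test. We treat a random edge set $B$ as deleted in advance and test independence modulo $B$. Each edge of $S$ that falls into $B$ saves a factor $2$, while each bridge of $G\setminus S$ that falls into $B$ spoils the test. We shrink the small cuts of $G$ and treat vertices of degree three separately. A discharging argument then shows that the savings exceed the losses, unless almost all of $S$ lies in a set $U$ of vertices of degree three and four that few edges leave. In that case we can isolate $U$ at random. Its cycle space has dimension about $k$, and all but an exponentially small fraction of its elements would cut off one or two vertices. So $S$ can be guessed with probability well above $2^{-k}$.

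Several tools are borrowed. The co-graphic viewpoint is from~\cite{GMPPS}, and the sieve is a version of those in~\cite{Kou,Wil,EKW}. Sieving for only part of a solution is the idea behind narrow sieves~\cite{BHKK}. Adding random shifts to create vanishing terms follows Bj\"orklund and Husfeldt~\cite{BH}. We also use random separation~\cite{CCC}, and we replace sides of small cuts by gadgets as in~\cite{KT}. The lower bound combines the binary-tree consistency gadget of~\cite{KK,ELSX} with the encoding of forbidden pairs by cuts used in~\cite{CMPPS}.

\section{Preliminaries}

The notation $\OO^*$ hides polynomial factors. All our algorithms use polynomial space and accept only yes-instances. We repeat subroutines polynomially often, without further mention, so that their error is negligible.

\head{Graphs.}
Graphs may have parallel edges. For $X\subseteq V(G)$, let $E(X)$ be the set of edges with both ends in $X$, let $\partial X$ be the set of edges with exactly one end in $X$, and let $d(X)=|\partial X|$. If $\emptyset\neq X\neq V(G)$, then $\partial X$ is a \emph{cut}. A \emph{half-edge at $v$} is a pair $(e,v)$ with $e$ incident with $v$. A \emph{$T$-join} is an edge set whose vertices of odd degree are exactly those of $T$.

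\begin{proposition}[\cite{NW,Tut,Edm}]\label{prop:trees}
Every $2t$-edge-connected graph has $t$ edge-disjoint spanning trees, and they can be found in polynomial time.
\end{proposition}

\head{Co-Graphic Matroids.}
Fix a basis of the cycle space of a connected graph $G$. For an edge $e$, let $a_e$ be the vector over $\FF_2$ that records which basis cycles contain $e$. A nonempty edge set has vector sum zero exactly when it is a cut. We call a multiset of edges \emph{independent} if its vectors are linearly independent. Equivalently, it has no repeated element and its removal leaves $G$ connected.

\head{Reliability.}
The next bound is of the type proved by Lomonosov and Polesskii~\cite{LP}.

\begin{lemma}\label{lem:rel}
Let $Q$ be a graph on at most $k+1$ vertices in which every partition of the vertices into $i$ classes is crossed by at least $(1+\delta)(i-1)$ edges. If the edges fail independently, each with probability at most $q$, then $Q$ stays connected with probability at least $(1-q^{1+\delta})^k$.
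\end{lemma}
\begin{proof}
We may assume that all failure probabilities equal $q=e^{-t}$. Let each edge appear at an independent exponential time of rate $1$; the surviving edges are those present at time $t$. While there are $i$ components, the next merge occurs at rate at least $(1+\delta)(i-1)$. So the time until $Q$ is connected is stochastically dominated by a sum of independent exponentials of rates $(1+\delta)j$ for $j=1,\dots,k$. This sum is distributed as the maximum of $k$ independent exponentials of rate $1+\delta$.
\end{proof}

\head{Sieving.}
Let $H$ be a graph in which every edge $f$ has a cost $c(f)\in\{0,\dots,k\}$ and a list $\Lambda(f)$ of indices $e$, each naming a vector $a_e$ over $\FF_2$. The list $\Lambda(M)$ of a matching $M$ is the concatenation of the lists of its edges.

\begin{lemma}\label{lem:sieve}
One can decide in randomized time $\OO^*(2^r)$ whether $H$ has a perfect matching of cost at most $k$ whose list consists of exactly $r$ linearly independent vectors. Suppose that we are also given disjoint index sets $K_1,\dots,K_h$ of size at most $b$, each of which meets the list of every perfect matching. Then time $\OO^*(2^{bh}+2^r(1-2^{-b})^h)$ suffices.
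\end{lemma}
\begin{proof}
Choose a uniformly random linear map $\pi$ into $\FF_2^r$ and independent random bits $u_e$. For $z\in\FF_2^r$ put $x_e(z)=u_e+\langle z,\pi(a_e)\rangle$. With indeterminates $s$, $t$ and $y_f$, let
\[
P_z=\sum_{M}\ \prod_{f\in M}\Big(y_f\,s^{|\Lambda(f)|}\,t^{c(f)}\prod_{e\in\Lambda(f)}x_e(z)\Big),
\]
where $M$ ranges over the perfect matchings. In characteristic $2$ this is a Pfaffian, so it can be evaluated in polynomial time.

Let $|\Lambda(M)|=r$. The system $x_e(z)=1$, $e\in\Lambda(M)$, has one solution if the vectors $\pi(a_e)$ are independent, and an even number of solutions otherwise. Distinct matchings have distinct monomials in $y$. Hence the coefficient of $s^rt^j$ in $\sum_zP_z$ is nonzero exactly when some perfect matching of cost $j$ has a list of length $r$ that is independent under $\pi$. An independent list of length $r$ stays independent under $\pi$ with probability more than $1/4$. We test the coefficients with $j\le k$ by interpolating in $s,t$ and substituting random values for $y$ from a large enough field of characteristic $2$.

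For the second claim, note that $P_z=0$ if $x(z)$ vanishes on some $K_i$. For fixed $z$ and $\pi$ the bits $x_e(z)$ are independent and uniform. So the expected number of other points $z$ is at most $2^r(1-2^{-b})^h$. We list them by trying all admissible values of $x(z)$ on $\bigcup_iK_i$ and solving a linear system for each. We give up if their number exceeds ten times this bound.
\end{proof}

\section{Undirected Eulerian Edge Deletion}\label{sec:undirected}

We begin with the usual reformulation of the undirected problems.

\begin{observation}[\cite{CMPPS,GMPPS}]\label{obs:join}
The solutions of \UEED{} are the independent $T$-joins of size at most $k$, where $T$ is the set of vertices of odd degree. The same holds for \UCOED{} with $T$ the set of vertices of even degree.
\end{observation}

We solve a more general problem. It is closed under shrinking small cuts, and it will also cover digraphs.

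\begin{definition}
A \emph{linked graph} is a connected loopless graph $G$ with a set of \emph{terminals} and a set of \emph{links} at each vertex $v$. A link joins a half-edge at $v$ to another half-edge at $v$ or to a terminal at $v$. Parallel links are allowed. Each link has a nonnegative integer weight and may \emph{claim} one edge incident with $v$. A link with a claim must have weight at least $2$.

A \emph{configuration} consists of an edge set $S$ and a set of links. These links cover every terminal and both half-edges of every edge of $S$ exactly once, and they cover nothing else. The \emph{cost} is $|S|$ plus the weight of the links. We write $\hS$ for the multiset consisting of $S$ and the edges claimed by the links. The configuration is \emph{feasible} if $\hS$ is independent.
\end{definition}

\problem{\LED}{A linked graph $G$ and an integer $k$.}{Is there a feasible configuration of cost at most $k$?}

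To encode $T$-joins, link every two half-edges at the same vertex, and give each vertex of $T$ one terminal, linked to all its half-edges. These links have weight $0$ and no claims.

Two facts follow from the definition. The cost of a configuration is at least $|\hS|$ plus the number of claims. Also, $|S\cap\partial X|$ has the parity of the number of terminals in $X$. We may therefore assume that the total number of terminals is even. We may also assume that it is positive, since otherwise the empty configuration is feasible. A vertex or vertex set is \emph{free} if it carries no terminal. A free vertex of degree $3$ is \emph{cubic}. A configuration \emph{uses} a cubic vertex if $S$ contains an edge at it, and then $S$ contains exactly two.

\head{Plans.}
A plan is a guess that shortens the list of vectors to be sieved.

\begin{definition}
A \emph{plan} is a pair $(B,A)$. Here $B$ is an independent edge set, and $A$ is a set of pairwise nonadjacent cubic vertices, each incident with exactly one edge of $B$. Given a configuration, let $B^+$ consist of the edges of $B$ that belong to $S$ or are incident with a used vertex of $A$. The \emph{residual size} is $r=|\hS|-|B^+|$. The plan \emph{fits} the configuration if the multiset $\hS\cup(B\setminus B^+)$ is independent.
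\end{definition}

If a plan fits a configuration, then that configuration is feasible.

\begin{lemma}\label{lem:plan}
Given a plan and $r$, one can decide in time $\OO^*(2^r)$ whether the plan fits some configuration of cost at most $k$ and residual size $r$.
\end{lemma}
\begin{proof}
Let $H$ have the half-edges and terminals as its vertices. Its edges are the links, together with one edge joining the two half-edges of each $e\in E(G)$. Perfect matchings of $H$ correspond to configurations, where $S$ consists of the edges whose half-edges are covered by links.

Choose a \emph{first} half-edge of every edge, and for each $u\in A$ choose an edge $e_u\notin B$ at $u$. The cost of a link is its weight plus the number of first half-edges it covers; links of cost above $k$ are dropped. The list of a link contains
\begin{itemize}
\item its claim, if it has one;
\item each edge that is neither in $B$ nor incident with $A$, and whose first half-edge the link covers;
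\item the edge $e_u$, if the link is at $u\in A$.
\end{itemize}
The other edges of $H$ have cost $0$ and an empty list.

The list $\Lambda$ of a configuration has length $|\hS|-|B^+|$. Any two of the three edges at a cubic vertex span the third, so $\Lambda\cup B^+$ and $\hS$ have the same span. Thus the multisets $\Lambda\cup B$ and $\hS\cup(B\setminus B^+)$ have the same size and the same span. It follows that the plan fits exactly when $\Lambda$ is independent modulo the span of $B$. Apply Lemma~\ref{lem:sieve} in the quotient space.
\end{proof}

The empty plan fits every feasible configuration, with $r=|\hS|\le k$. This gives an $\OO^*(2^k)$-time algorithm, which we call the \emph{basic algorithm}. To beat it we draw plans at random. The \emph{yield} of a random plan on a configuration is the expectation of the variable that equals $2^{k-r}$ if the plan fits, and $0$ otherwise. For cost at most $k$ we have $k-r\ge|B^+|$.

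\begin{lemma}\label{lem:yield}
Let $\alpha>1$, let $N$ be polynomially bounded, and suppose that a random plan can be drawn in polynomial time. There is an algorithm with running time $\OO^*((2/\alpha)^k)$ that accepts with constant probability whenever the yield on some configuration of cost at most $k$ is at least $\alpha^k/N$.
\end{lemma}
\begin{proof}
Put $q_r=2^{r-k}\alpha^k/(N(k+1))$. For some $r\in\{0,\dots,k\}$, the plan fits with residual size $r$ with probability at least $q_r$. For every $r$ with $q_r\le1$, draw $\lceil2/q_r\rceil$ plans and apply Lemma~\ref{lem:plan} to each.
\end{proof}

This already suffices on well-connected graphs. Let $H_2$ be the binary entropy function, so that $2^{H_2(1/3)}<1.89$.

\begin{theorem}\label{thm:connected}
For $t\ge3$, \LED{} without claims can be solved on $2t$-edge-connected graphs in randomized time $\OO^*(2^{H_2(1/t)k})$.
\end{theorem}
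\begin{proof}
Choose one of $t$ edge-disjoint spanning trees at random. Put each edge outside it into $B$ with probability $p=1-2/t$, and let $A=\emptyset$. With probability at least $1/t$ the tree contains $j\le k/t$ edges of a given solution $S$. Then some $j$ edges outside $S$ reconnect its pieces, and the plan fits if $B$ avoids these edges. So $t$ times the yield is at least
\[
2^{k-|S|}(1+p)^{|S|-j}(1-p)^j\ \ge\ (1+p)^{k-k/t}(1-p)^{k/t}\ =\ 2^{(1-H_2(1/t))k}.\qedhere
\]
\end{proof}

\head{Small Cuts.}
Let $\emptyset\ne X\ne V(G)$. Put a midpoint on every edge of $\partial X$, so that $G$ splits into two sides sharing the midpoints. The \emph{restriction} of a configuration to $X$ consists of its links at $X$. They determine $S\cap E(X)$ and $\Delta=S\cap\partial X$. The \emph{inner cost} is their weight plus $|S\cap E(X)|$.

From the side of $X$, remove the edges of $S$ with their midpoints, and remove the edges claimed at $X$. For a claimed edge of $\partial X$ the midpoint stays. The restriction is \emph{sound} if it claims no edge twice, it claims no edge of $S$, and every remaining component contains a midpoint. The components of a sound restriction induce a partition of $\partial X\setminus\Delta$.

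\begin{observation}\label{obs:paste}
A configuration is feasible if and only if its restrictions to $X$ and to $V(G)\setminus X$ are sound and the join of their partitions has exactly one class.
\end{observation}

Let $G[X]$ be connected. A \emph{state} of $X$ is a set $\Delta\subsetneq\partial X$ with a partition $\pi$ of $\partial X\setminus\Delta$. We define a linked graph $G(X,\Delta,\pi)$ as follows. Replace $V(G)\setminus X$ by one new vertex for each class of $\pi$, incident with the edges of that class. Attach the edges of $\Delta$ to any one new vertex, and link each of their new half-edges to its own new terminal, with weight $0$. The feasible configurations of this graph correspond to the restrictions to $X$ that can be pasted to an outside in state $(\Delta,\pi)$. Their cost is the inner cost plus $|\Delta|$.

\begin{definition}
A linked graph on $n$ vertices is \emph{reduced} if the following hold.
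\begin{itemize}
\item[(R1)] It has no bridge, and every cut of size $2$ has an odd number of terminals on each side.
\item[(R2)] There is no free set $X$ with $2\le|X|\le n-2$ and $d(X)\le4$ such that $G[X]$ is $2$-edge-connected.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:reduce}
If reduced instances can be solved in time $\OO^*(c^k)$, then so can all instances without claims.
\end{lemma}
\begin{proof}
A feasible configuration deletes no bridge. By parity, it also deletes no edge of a cut of size $2$ whose sides have an even number of terminals. For each such edge, remove the links at its half-edges and add two parallel copies without links. This preserves the answer and establishes (R1), which contractions preserve.

While (R2) fails, take an inclusion-minimal violating set $X$. By (R1), $d(X)\in\{3,4\}$. Contract $X$ to a free vertex $x$, and give $x$ the following links for every pair $\Delta\subseteq\partial X$.
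\begin{itemize}
\item A link joining the pair, whose weight is the least inner cost of a sound restriction with this $\Delta$ that induces a single class.
\item If $d(X)=4$, a second link joining the pair and claiming one of the other two edges. Its weight is the least inner cost of any sound restriction with this $\Delta$, raised to $2$ if it is smaller.
\end{itemize}
Links of weight above $k$, or for which no restriction exists, are omitted.

Observation~\ref{obs:paste} shows that the answer is unchanged. Indeed, a feasible configuration has $|\Delta|\in\{0,2\}$. If $\Delta=\emptyset$, the empty restriction is sound, induces a single class and costs nothing. If $|\Delta|=2$, the first link stands for the restrictions that induce one class, and the second for those that induce two. A restriction that induces two classes either makes a claim or disconnects $G[X]$, so its inner cost is at least $2$. Finally, replacing a restriction by one with a coarser partition preserves feasibility.

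To compute the weights, solve $G(X,\Delta,\pi)$, where $\pi$ has one class, for all budgets up to $k+4$. For the first link when $d(X)=4$, let one of the new links claim an edge of $\partial X\setminus\Delta$, at an extra weight of $2$ which we subtract afterwards. This forces the inside to induce a single class. These instances have one new vertex, so each of their cuts has a side within $X$ and has size at least $3$. By the minimality of $X$ they are reduced. There are fewer than $n$ contractions, and the sets $X$ are found by enumerating the cuts of size at most $4$.
\end{proof}

From now on $G$ is reduced and has $n$ vertices.

\begin{lemma}\label{lem:facts}
\textup{(i)} Every nonempty free set $X$ has $d(X)\ge3$, and $d(X)\ge5$ if $3\le|X|\le n-2$.

\textup{(ii)} The edges can be partitioned into six independent sets in polynomial time.
\end{lemma}
\begin{proof}
(i) The first claim follows from (R1). Suppose that $X$ is free, $2\le|X|\le n-2$ and $d(X)\le4$. Then $G[X]$ is connected by the first claim, so by (R2) it has a bridge. The two sides $X_1,X_2$ of the bridge satisfy $d(X_1)+d(X_2)=d(X)+2$. Hence $d(X)=4$ and $d(X_1)=d(X_2)=3$. Applying this argument to $X_1$ and $X_2$ shows that both are single vertices, so $|X|=2$.

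(ii) No edge lies in two cuts of size $2$, because their symmetric difference would violate (R1). Contract one edge of each such cut. The result has no cut of size below $3$. Following Jaeger~\cite{Jae}, double its edges and apply Proposition~\ref{prop:trees}. This gives three spanning trees with no edge in all three, and so three independent sets covering the uncontracted edges. Each contracted edge has the same vector as its partner in the cut, so three more sets cover the rest.
\end{proof}

We now introduce two constants. The constant $\gamma\in(0,1/100]$ is fixed in Lemma~\ref{lem:closed}, and $\delta=\gamma/2000$. We assume that $k\ge10/\delta$, since otherwise the basic algorithm takes polynomial time.

The small cuts that we have not shrunk have terminals behind them. A \emph{pocket} is a set $X\ne V(G)$ that carries a terminal, induces a connected graph, and has $d(X)\le4$. Let $X_1,\dots,X_g$ be a maximal family of pairwise disjoint inclusion-minimal pockets. It can be found in polynomial time. Every pocket contains a minimal pocket, which meets some $X_i$ and therefore equals $X_i$ or contains an edge of $\partial X_i$. So any family of disjoint pockets has at most $5g$ members.

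\begin{lemma}\label{lem:pockets}
If $g>\delta k$, the instance can be solved in time $\OO^*((2/\alpha_1)^k)$ for a constant $\alpha_1>1$.
\end{lemma}
\begin{proof}
Choose a terminal $\tau_i$ in each $X_i$. The set $X_i$ has at most $52$ states. For each state, run the basic algorithm on $G(X_i,\Delta,\pi)$ to find the least inner cost of a compatible restriction, provided that it is at most $k/2$. Record an edge to whose half-edge $\tau_i$ is linked in one such optimal restriction; it is found by trying each link at $\tau_i$ on its own. Let $K_i$ be the set of recorded edges, so $|K_i|\le52$. All this takes time $\OO^*(2^{k/2})$.

In a solution, at most one $X_i$ has inner cost above $k/2$. We guess it and set it aside. By Observation~\ref{obs:paste}, we can replace the restrictions to the other pockets, one at a time, by the chosen optimal ones. So we may delete all links from $\tau_i$ to edges outside $K_i$. After this, \emph{every} configuration contains an edge of $K_i$.

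An edge lies in at most two of the sets $K_i$, so each set meets at most $52$ others. We can therefore select $h=\lfloor\delta k/60\rfloor$ pairwise disjoint ones. Run the basic algorithm using the second part of Lemma~\ref{lem:sieve}, with $b=52$. This takes time $\OO^*(2^{\delta k}+2^k(1-2^{-52})^h)$.
\end{proof}

\head{The Structure of a Solution.}
Assume now that $g\le\delta k$. Fix a feasible configuration of cost at most $k$ with $|\hS|\ge(1-\delta)k$. Its set $C$ of claimed edges has $|C|\le\delta k$. Let $F=G\setminus\hS$, which is connected.

Let $\PP$ be a partition of $V(G)$ that maximizes $(1+\delta)|\PP|$ minus the number of edges of $F$ between its parts. Let $L$ be the set of these edges. The partition is used only in the analysis. Comparing it with the trivial partition and with its own refinements gives two properties.
\begin{itemize}
\item[(P1)] $|L|\le(1+\delta)|\PP|$.
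\item[(P2)] Every partition of a part $X$ into $i$ classes is crossed by at least $(1+\delta)(i-1)$ edges of $F$. In particular, $F[X]$ is $2$-edge-connected if $|X|\ge2$.
\end{itemize}

Call a half-edge $(e,v)$ \emph{good} if $e\in S$ or $v$ is a used cubic vertex. Call it \emph{bad} if it is not good and $e\in L\cup C$. All other half-edges are \emph{neutral}; they belong to edges of $F$ inside parts. The \emph{rate} $\rho$ of $(e,v)$ is $2$ if $v$ is cubic, and $3$ otherwise. Let $\Phi$ be the total rate of the good half-edges minus the total rate of the bad ones.

\begin{lemma}\label{lem:dichotomy}
We have $|\PP|\le3k$, and one of the following holds.
\begin{itemize}
\item[(a)] $\Phi\ge\gamma k/2$.
\item[(b)] There is a set $U$ of free vertices of degree at most $4$ such that $k/3\le|U|\le3k$, $d(U)\le\gamma k$, $|E(U)|-|U|\le(1+2\gamma)k$, and at most $\gamma k$ edges of $\hS$ lie outside $E(U)$.
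\end{itemize}
\end{lemma}
\begin{proof}
Call a part \emph{plain} if it is a single free vertex of degree at most $4$. Call a part $X$ \emph{exceptional} if it is not plain and $d(X)\le4$. By (P2) and (R2), an exceptional part is a pocket or has at least $n-1$ vertices. So there are at most $5g+2\le6\delta k$ exceptional parts. All other parts have $d(X)\ge3$, whence
\[
3(|\PP|-6\delta k)\ \le\ \sum_{X\in\PP}d(X)\ \le\ 2|L|+2k\ \le\ 2(1+\delta)|\PP|+2k .
\]
This gives $|\PP|\le3k$.

Give each good half-edge the charge $\rho$, each bad one the charge $-\rho$, and each neutral one the charge $0$. Then add $6$ to every half-edge of an edge in $L$, and add $7$ to every half-edge of an edge in $C$. Let $\phi(X)$ be the total charge at the vertices of the part $X$, minus $12$. By (P1),
\begin{equation}\label{eq:charge}
\sum_{X\in\PP}\phi(X)\ =\ \Phi+12|L|+14|C|-12|\PP|\ \le\ \Phi+50\delta k .
\end{equation}
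We bound $\phi$ from below in three cases.
\begin{itemize}
\item A used cubic vertex has degree $1$ in $F$, so by (P2) it forms a part by itself. Its three half-edges are good and one of its edges is in $L$. So $\phi=6+6-12=0$.
\item If a part is a single unused cubic vertex, then each of its edges is in $L\cup C$. Each of its half-edges has charge at least $4$, so $\phi\ge0$.
\item Any other part $X$ contains no used cubic vertex. So each half-edge at $X$ whose edge is in $S\cup C\cup L$ has charge at least $3$. Hence $\phi(X)\ge3d(X)+6|\hS\cap E(X)|-12$.
\end{itemize}
Thus plain parts have $\phi\ge0$. Let $\beta$ be the sum of $d(X)+|\hS\cap E(X)|$ over the parts that are not plain. For $d\ge5$ we have $3d-12\ge3d/5$, and for $d\le4$ this inequality fails by at most $12$. So $\sum_X\phi(X)\ge3\beta/5-72\delta k$, and~\eqref{eq:charge} gives $\Phi\ge3\beta/5-122\delta k$. If $\beta\ge\gamma k$, then (a) holds.

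Suppose that $\beta<\gamma k$, and let $U$ be the union of the plain parts. Then $|U|\le3k$. The quantities $d(U)$ and $|\hS\setminus E(U)|$ are at most $\beta$, and so is the number of parts that are not plain. Hence $|U|\ge|E(U)|/2\ge(1-\delta-\gamma)k/2\ge k/3$. Every edge of $E(U)$ lies in $\hS\cup L$, so (P1) gives $|E(U)|\le k+|U|+\beta+3\delta k$. This proves (b).
\end{proof}

\head{Two Random Plans.}
We give one random plan for each case of Lemma~\ref{lem:dichotomy}. Neither is given any information about the configuration.

\begin{lemma}\label{lem:open}
There are a constant $\alpha_2>1$ and a random plan, drawn in polynomial time, whose yield in case \textup{(a)} is at least $\alpha_2^k/72$.
\end{lemma}
\begin{proof}
Say that two half-edges \emph{conflict} if they belong to the same edge, if they are at adjacent cubic vertices, or if one is at a cubic vertex and the edge of the other is incident with that vertex. A half-edge conflicts with at most $11$ others, so $12$ colours separate all conflicts. Refining the colours by Lemma~\ref{lem:facts}(ii) partitions the half-edges into $72$ classes. Each class is free of conflicts and has an independent set of edges.

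Choose a class $\CC$ uniformly at random. Select each of its half-edges independently with probability $\rho p$, where $\rho$ is its rate and $p$ is a small constant fixed below. Let $B$ consist of the edges of the selected half-edges. Let $A$ consist of the cubic vertices at which a half-edge is selected. Since $\CC$ has no conflicts, $(B,A)$ is a plan, and $B^+$ consists exactly of the edges of the selected good half-edges.

Some class contributes at least $\gamma k/144$ to $\Phi$. Condition on $\CC$ being this class. The plan fits if no bad half-edge is selected and $F$ stays connected when the edges of the selected neutral half-edges are removed.

To bound the probability of the second event, obtain $Q$ from $F$ by contracting all edges except those of the neutral half-edges in $\CC$. Removing the edges of $\CC$ leaves $G$ connected, and also removing $\hS$ leaves at most $k+1$ components. So $Q$ has at most $k+1$ vertices. Consider a partition of $V(Q)$ into $i$ classes, and let the part $X\in\PP$ meet $i_X$ of them. Since $F$ is connected and all its edges between classes lie inside parts, $\sum_X(i_X-1)\ge i-1$. By (P2), at least $(1+\delta)(i-1)$ edges cross the partition. Lemma~\ref{lem:rel} therefore applies with $q=3p$.

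The good, bad and neutral half-edges are selected independently. So the conditional yield is at least
\[
\prod_{\text{good in }\CC}(1+\rho p)\ \prod_{\text{bad in }\CC}(1-\rho p)\ \cdot\ \big(1-(3p)^{1+\delta}\big)^k .
\]
There are at most $3k$ good half-edges and at most $2(|L|+|C|)\le8k$ bad ones. We have $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$. So for small $p$, the logarithm of the product is at least
\[
k\big(p\gamma/144-99p^2-2(3p)^{1+\delta}\big).
\]
The bracket is positive for a small enough constant $p>0$.
\end{proof}

For case (b) we first show that on a region of low degree, a solution can be guessed better than by a uniformly random element of the cycle space.

\begin{lemma}\label{lem:knots}
Let $Y$ be a set of free vertices of degree at most $4$ such that $G[Y]$ is connected. One can draw a set $J_Y\subseteq E(Y)$ in polynomial time such that, for every feasible configuration,
\[
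\Pr[J_Y=S\cap E(Y)]\ \ge\ (8/7)^{|Y|/4^{12}-d(Y)}\cdot2^{|Y|-|E(Y)|-2d(Y)} .
\]
\end{lemma}
\begin{proof}
A \emph{knot} is a vertex of degree $4$, or a pair of adjacent vertices of degree $3$, that lies in $Y$ together with all its neighbours. By Lemma~\ref{lem:facts}(i), a knot $Q$ has $d(Q)=4$. Greedily choose a maximal family $\WW$ of pairwise disjoint and nonadjacent knots such that $G'=G[Y]-\bigcup\WW$ is connected. We claim that $|\WW|\ge|Y|/4^{12}-d(Y)$.

Measure distances in $G[Y]$. A vertex is \emph{deep} if it has distance at least $10$ from the knots in $\WW$ and from the ends of $\partial Y$. Take a maximal set of deep vertices at pairwise distance at least $10$, and let $h$ be its size. Balls of radius $9$ have at most $4^{10}$ vertices, so
\begin{equation}\label{eq:balls}
|Y|\le4^{10}\big(h+2|\WW|+d(Y)\big).
\end{equation}
Suppose that $h\ge1$. Each chosen vertex has a knot within its closed neighbourhood. This gives knots $Q_1,\dots,Q_h$ at distance at least $8$ from each other, from $\WW$, and from the ends of $\partial Y$. By the maximality of $\WW$, each $Q_i$ has two neighbours in different components of $G'-Q_i$. Removing $Q_1,\dots,Q_h$ from $G'$ one at a time thus leaves at least $h+1$ components.

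Each such component $Z$ is adjacent to some $Q_i$. If $|Z|\le2$, then all of $\partial Z$ goes to $Q_i$, so $d(Z\cup Q_i)=4-d(Z)\le1$. This contradicts Lemma~\ref{lem:facts}(i). Moreover $Z$ misses $Q_i$ and a vertex with a terminal, so $3\le|Z|\le n-2$ and $d(Z)\ge5$. Counting the edges that leave the components gives
\[
5(h+1)\le4h+4|\WW|+d(Y).
\]
Hence $h\le4|\WW|+d(Y)$, which also holds for $h=0$. The claim now follows from~\eqref{eq:balls}.

The set $S$ has even degree at every vertex of $Y$, and it does not contain $\partial Q$ for any knot $Q$. We guess it as follows. Guess $S\cap\partial Y$ uniformly. For each $Q\in\WW$, guess $S\cap\partial Q$ among the seven proper subsets of even size; parity then decides the edge inside a pair. Finally, choose a uniformly random subset of $E(G')$ that makes all degrees in $Y$ even, or the empty set if there is none. Let $J_Y$ consist of the guessed edges in $E(Y)$.

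Since $G'$ is connected, the last step has $2^{|E(G')|-|V(G')|+1}$ outcomes when the earlier guesses are right. The lemma follows from $|E(G')|-|V(G')|=|E(Y)|-|Y|-3|\WW|$ and $d(Y)\ge1$.
\end{proof}

\begin{lemma}\label{lem:closed}
If $\gamma$ is a small enough absolute constant, there are a constant $\alpha_3>1$ and a random plan, drawn in polynomial time, whose yield in case \textup{(b)} is at least $\alpha_3^k$.
\end{lemma}
\begin{proof}
The plan has $A=\emptyset$ and is drawn in three steps.
\begin{enumerate}
\item In the subgraph induced by the free vertices of degree at most $4$, discard each edge independently with probability $\gamma$. The vertex sets of the resulting components are the \emph{clusters}.
\item Draw $J_Y$ independently for each cluster $Y$ by Lemma~\ref{lem:knots}. Let $J$ be the union of these sets.
\item Take a spanning tree $T_0$ of $G$ with as few edges of $J$ as possible. Put each edge of $J\setminus T_0$ into $B$ independently with probability $1-\gamma$.
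\end{enumerate}
Since $|E(U)|\le6k$ and $d(U)\le\gamma k$, with probability at least $(1-\gamma)^{6k}\gamma^{\gamma k}$ every component of $G[U]$ is a cluster. Given this, Lemma~\ref{lem:knots} shows that $J\cap E(U)=S\cap E(U)$ with probability at least
\[
(8/7)^{k/(3\cdot4^{12})-\gamma k}\cdot2^{-(1+4\gamma)k}.
\]
Condition on both events.

Every component of $G[U]\setminus S$ is incident with an edge of $\partial U$, because $G\setminus S$ is connected and $U\ne V(G)$. So $U$ meets at most $d(U)$ components of $G\setminus J$. By the choice of $T_0$, its edges in $J$ form a forest on the components of $G\setminus J$. Hence $T_0$ contains at most $d(U)\le\gamma k$ edges of $S\cap E(U)$. Together with (b) and $|C|\le\delta k$, this gives
\[
|T_0\cap\hS|\le3\gamma k\qquad\text{and}\qquad|S\cap(J\setminus T_0)|\ge(1-3\gamma)k .
\]
Choose a set $R$ of at most $3\gamma k$ edges of $F$ that reconnects the pieces of $T_0\setminus\hS$. With probability at least $\gamma^{4\gamma k}(1-\gamma)^k$, the set $B$ avoids $R\cup C$ and contains $S\cap(J\setminus T_0)$. In that event the plan fits and $|B^+|\ge(1-3\gamma)k$.

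Multiplying these bounds, the yield is at least
\[
\Big((8/7)^{1/(3\cdot4^{12})}\cdot(1-\gamma)^7\,\gamma^{5\gamma}\,(7/8)^{\gamma}\,2^{-7\gamma}\Big)^k .
\]
As $\gamma\to0$, the base tends to $(8/7)^{1/(3\cdot4^{12})}>1$. We fix $\gamma\le1/100$ so that the base exceeds $1$.
\end{proof}

\head{Algorithm, Correctness and Running Time.}
The constants are fixed in the order $\gamma$, $\delta$, $p$. On a reduced instance with $k\ge10/\delta$, the algorithm computes $X_1,\dots,X_g$. If $g>\delta k$, it applies Lemma~\ref{lem:pockets}. Otherwise it runs the following three procedures, and accepts if one of them does.
\begin{enumerate}
\item Lemma~\ref{lem:plan} with the empty plan, for all $r\le(1-\delta)k$.
\item Lemma~\ref{lem:yield} with the random plan of Lemma~\ref{lem:open}.
\item Lemma~\ref{lem:yield} with the random plan of Lemma~\ref{lem:closed}.
\end{enumerate}
Each procedure accepts only if a feasible configuration of cost at most $k$ exists. Conversely, take such a configuration. If $|\hS|\le(1-\delta)k$, the first procedure succeeds. Otherwise Lemma~\ref{lem:dichotomy} shows that the second or the third succeeds. The running time is $\OO^*((2/\alpha)^k)$, where $\alpha=\min\{\alpha_1,\alpha_2,\alpha_3,2^\delta\}>1$. Lemma~\ref{lem:reduce} now gives the following.

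\begin{theorem}\label{thm:linked}
There is an absolute constant $\varepsilon>0$ such that \LED{} without claims can be solved in randomized time $\OO^*((2-\varepsilon)^k)$ and polynomial space.
\end{theorem}

A solution can be extracted by deleting links one at a time while the answer remains positive. By Observation~\ref{obs:join}, we have proved Theorem~\ref{thm:main} for both undirected problems.

\section{Directed Eulerian Edge Deletion}

Section~\ref{sec:undirected} made no assumption about which links are present. So the directed problem needs only a different choice of links. We use the following standard fact.

\begin{proposition}[\cite{BJG}]\label{prop:weak}
A balanced digraph is strongly connected if and only if its underlying graph is connected.
\end{proposition}

Let $G$ be the underlying graph of $D$, with one edge for each arc. For a vertex $v$, let $b(v)$ be its out-degree minus its in-degree. At $v$, link every incoming half-edge to every outgoing half-edge. Give $v$ exactly $|b(v)|$ terminals. Link them to all outgoing half-edges if $b(v)>0$, and to all incoming half-edges if $b(v)<0$. All these links have weight $0$ and no claims.

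An arc set $S$ belongs to a configuration exactly when, at each vertex $v$, its outgoing arcs outnumber its incoming arcs by $b(v)$. This says that $D\setminus S$ is balanced. By Proposition~\ref{prop:weak}, the configuration is feasible exactly when $D\setminus S$ is Eulerian. Theorem~\ref{thm:linked} gives the next statement, which completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}
\DEED{} can be solved in randomized time $\OO^*((2-\varepsilon)^k)$ and polynomial space.
\end{theorem}

\section{A Lower Bound}

We reduce from the W[1]-complete problem \textsc{Multicoloured Clique}. Its input is a graph with vertex classes $V_1,\dots,V_h$, where $h\ge2$, and it asks for a clique with one vertex in each class. After adding isolated vertices, we identify each class with $\{0,1\}^\lambda$, where $\lambda\ge1$ and $2^\lambda$ is at most twice the number of input vertices. For a nonempty string $w$, let $\bar w$ be $w$ with its last bit flipped.

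For each ordered pair $i\ne j$, let $R_{ij}$ be the complete binary tree on the strings of length at most $\lambda$. Subdivide the edge between each nonempty string $w$ and its parent by two vertices $p_{ij}(w)$ and $q_{ij}(w)$. For $i<j$, form a digraph $D_{ij}$ as follows. Direct $R_{ij}$ away from its root $s_{ij}$, and direct $R_{ji}$ towards its root $t_{ij}$. Add an arc from the leaf $x$ of $R_{ij}$ to the leaf $y$ of $R_{ji}$ whenever $x\in V_i$ and $y\in V_j$ are adjacent. Even when directions are ignored, an $s_{ij}$--$t_{ij}$ path in $D_{ij}$ has at least $6\lambda+1$ edges. Equality holds only if the path descends to a leaf, crosses once, and ascends.

To \emph{tie} vertices $u$ and $v$ is to add a directed cycle $u,u',v,v'$ with two new vertices $u',v'$. For all $i$, all consecutive elements $j<j'$ of $\{1,\dots,h\}\setminus\{i\}$, and all nonempty $w$, tie $q_{ij}(w)$ to $p_{ij'}(\bar w)$. Tie every other vertex of the digraphs $D_{ij}$ to a new vertex $o$.

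Finally, join tree nodes to $o$ by directed paths of length two through new vertices, in either direction. Do this so that out-degree minus in-degree is $1$ at each $s_{ij}$, $-1$ at each $t_{ij}$, and $0$ at all other tree nodes. The remaining vertices, including $o$, are then balanced. The resulting digraph $D$ is strongly connected and has polynomial size, and its underlying graph $G$ is simple. Put $k=\binom h2(6\lambda+1)\le4h^2\lambda$.

\begin{lemma}\label{lem:clique}
The following are equivalent: \textup{(i)} there is a multicoloured clique; \textup{(ii)} $(D,k)$ is a yes-instance of \DEED; \textup{(iii)} $(G,k)$ is a yes-instance of \UEED.
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_h$ be a clique. In each $D_{ij}$, delete the directed path through the leaves $x_i$ and $x_j$. These $k$ deletions balance $D$. Vertices tied to $o$ remain connected to it, and so do subdivision vertices on undeleted tree edges. Every other subdivision vertex lies on a deleted tree edge, indexed by a prefix $w$ of some $x_i$. It is tied to a vertex on a tree edge indexed by $\bar w$. That edge is not deleted, since $\bar w$ is not a prefix of $x_i$. By Proposition~\ref{prop:weak}, (i) implies (ii). Clearly (ii) implies (iii).

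Let $S$ be a solution for $(G,k)$. A vertex of degree two must keep both its edges, so $S$ lies within the graphs $D_{ij}$. The vertices of odd degree in $G$ are the $s_{ij}$ and $t_{ij}$, so $S$ contains an $s_{ij}$--$t_{ij}$ path in each $D_{ij}$. By the choice of $k$, each of these paths has exactly $6\lambda+1$ edges. Let $x_{ij}$ be the leaf visited in $R_{ij}$. Then $x_{ij}\in V_i$ and $x_{ji}\in V_j$ are adjacent.

Suppose that $x_{ij}\ne x_{ij'}$ for consecutive $j<j'$. Let $w$ be the shortest prefix of $x_{ij}$ that is not a prefix of $x_{ij'}$. Then $\bar w$ is a prefix of $x_{ij'}$. Both $q_{ij}(w)$ and $p_{ij'}(\bar w)$ lose their tree edges, so their tie is a component of $G\setminus S$. This is a contradiction. Hence $x_{ij}$ depends only on $i$, and (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Attach a new pendant vertex to every vertex of $G$. This flips the parity of all old degrees, and the new edges cannot be deleted. So Lemma~\ref{lem:clique} extends to \UCOED{} with the same $k$. Run the assumed algorithm on the appropriate instance. If $s(k)\ge4h^2$, then $2^{k/s(k)}\le2^\lambda$ and the running time is polynomial. Otherwise $k$ is bounded by a computable function of $h$. In both cases \textsc{Multicoloured Clique} is solved in time $f(h)$ times a polynomial of fixed degree, for a computable $f$.
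\end{proof}

\section{Conclusion}

We have shown that all three deletion problems can be solved with a base below $2$, and that they have no subexponential algorithms unless $\mathrm{FPT}=\mathrm{W[1]}$. Two questions remain. The first is how small the base can be. Theorem~\ref{thm:lower} concerns a polynomial factor of fixed degree, so it leaves room for a running time $(1+\eta)^kn^{c(\eta)}$ for every $\eta>0$. We could neither achieve nor exclude such a bound. The second is whether a deterministic algorithm can reach or pass the base $2$.

\end{document}
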